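\documentclass[envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\load}{\mathrm{load}}

\title{Approximating Node-Weighted $k$-MST and\\
Connected Partial Cover beyond Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We classify the approximability of node-weighted $k$-MST on all graph
classes closed under topological minors. The problem has a randomized
polynomial-time approximation scheme (PTAS) whenever the class excludes a
minor. On every other proper class it is APX-hard but has a constant-factor
approximation. Even on planar graphs, the best previous ratio was $4+\eps$,
due to Byrka, Lewandowski and Spoerhase.

The scheme applies more generally to connected partial cover with a
minor-free incidence graph. This problem contains $k$-MST, partial cover and
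group Steiner tree, all with node weights. We obtain the scheme by reducing
to treewidth $O(\log n/\eps)$, building on Le's recent embedding for
edge-weighted graphs. Rerouting individual edges is not possible in our
setting. Instead, we duplicate whole separator paths and repair the solution
one component at a time.
\end{abstract}

\section{Introduction}
An instance of node-weighted $k$-MST (NW-$k$-MST) consists of a graph
$G=(V,E)$, costs $c\colon V\to\mathbb{Q}_{\ge0}$, a root $r$ and an integer
$k$. We seek a cheapest connected set of at least $k$ nodes that contains
$r$. In the \emph{quota} version nodes have profits, and the set must collect
profit at least $Q$. Unrooted versions are solved by trying every root, and
edge costs are modelled by subdividing edges.

We also study \emph{connected partial cover} (CPC). Here non-negative profits
belong to \emph{elements}. Each element comes with a set of nodes and is
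covered if at least one of them is chosen. We seek a cheapest connected set
containing $r$ that covers elements of total profit at least $Q$. The
\emph{incidence graph} $G^+$ is obtained from $G$ by adding every element as
a vertex adjacent to its nodes. A solution cannot use elements for
connectivity. Throughout, \emph{vertex} means node or element, and
$n=|V(G^+)|$.

On general graphs NW-$k$-MST is as hard as set cover. Byrka, Lewandowski and
Spoerhase~\cite{BLS} gave a $(4+\eps)$-approximation on planar graphs and
asked whether the factor $3$ can be reached. We address the broader question
of which graph classes allow a constant factor, and which allow $1+\eps$.

\subsection{Related work}
\subsubsection{Edge-weighted $k$-MST}
Garg's ratio of $2$ for general graphs~\cite{Garg} was recently lowered to
$1.94281$~\cite{kMST26}. For minor-free graphs, Cohen-Addad~\cite{CA} gave a
quasi-polynomial approximation scheme. Le~\cite{Le} then obtained a
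randomized PTAS by embedding minor-free metrics into treewidth
$O(\log n/\eps)$ with expected distortion $1+\eps$. His paper is the closest
to ours in technique.

\subsubsection{Node-weighted $k$-MST}
K\"onemann, Sadeghian and Sanit\`a~\cite{KSS} gave an
$O(\log n)$-approximation on general graphs. The planar algorithm
of~\cite{BLS} starts from a Lagrangian multiplier preserving (LMP)
$3$-approximation for the prize-collecting problem~\cite{BLM} and loses a
factor $4/3$ when it merges two trees.

\subsubsection{Node-weighted planar Steiner problems}
Demaine, Hajiaghayi and Klein~\cite{DHK} showed that moat growing gives a
constant factor on every proper minor-closed class. On planar graphs, Berman
and Yaroslavtsev~\cite{BY} reached $2.4$. Cohen-Addad et al.~\cite{CCKMM}
gave approximation schemes on bounded-genus graphs for problems such as
weighted connected domination. They reduce to logarithmic treewidth, using
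the fact that solutions to those problems pervade the whole graph. This is
not true of $k$-MST.

\subsubsection{Partial cover and group Steiner tree}
If $G$ is a star centred at $r$, then CPC is the partial cover problem. There
the loss of $4/3$ relative to an LMP algorithm is achievable~\cite{KPS}, and
it is unavoidable for black-box reductions~\cite{Mestre}. If all elements
must be covered, then CPC is the group Steiner tree problem. Bateni et
al.~\cite{BDHM} gave a PTAS for it on edge-weighted planar graphs in which
the groups lie on faces.

\subsection{Our results and techniques}
\begin{theorem}\label{t:ptas}
For every fixed $h$ and every $\eps\in(0,1)$ there is a randomized algorithm
for CPC on instances with $K_h$-minor-free incidence graph that runs in time
$n^{O_h(1/\eps)}$. It returns a feasible solution, which costs at most
$(1+\eps)\opt$ with probability at least $1/2$.
\end{theorem}
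The quota is met without any slack. Giving every node one pendant element
yields a PTAS for NW-$k$-MST and its quota version on minor-free graphs. This
answers the question of~\cite{BLS}. Placing one element in each face of a
plane graph extends the result of~\cite{BDHM} to node weights and quotas.

Constant factors are possible on a much larger family of classes.
\begin{theorem}\label{t:const}
NW-$k$-MST and its quota version have a deterministic polynomial-time
$O(h^2)$-approximation on graphs that contain no subdivision of $K_h$.
\end{theorem}
Standard reductions show that neither theorem extends to further classes
closed under topological minors.
\begin{theorem}\label{t:class}
Let $\mathcal C$ be a graph class closed under topological minors, and
consider NW-$k$-MST on $\mathcal C$.
\begin{enumerate}
\item If $\mathcal C$ has bounded treewidth, the problem is solvable in
polynomial time.
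\item Otherwise, if $\mathcal C$ excludes a minor, it is NP-hard and has a
randomized PTAS.
\item Otherwise, if $\mathcal C$ is not the class of all graphs, it is
APX-hard and has a constant-factor approximation.
\item On all graphs, the best ratio is $\Theta(\log n)$ unless
$\mathrm P=\mathrm{NP}$.
\end{enumerate}
\end{theorem}

The algorithm for Theorem~\ref{t:ptas} has three steps:
\begin{enumerate}
\item round the costs (Section~\ref{s:host});
\item split the graph recursively along random separators, duplicating all
but $O(\log n/\eps)$ nodes of each separator (Sections~\ref{s:alg}
and~\ref{s:split});
\item solve the resulting instance exactly (Section~\ref{s:alg}).
\end{enumerate}
This outline is due to Le~\cite{Le}. So are the main ideas for finding the
separators: a minimax argument, balls of prescribed measure, and separation
by few paths of a forest.

The new part is the way a solution is repaired after a split. Le reroutes
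each cut edge separately. With node weights, this could pay for a node once
for each of its edges. Moreover, our separator paths may run through
elements, and then no solution can follow them. We keep one copy of each path
on each side and repair whole components of the solution. We also give
elements a very large length. As a result, a component either reaches the end
of the path without passing an element, or is charged in full and can be
reconnected to an apex vertex.

Theorem~\ref{t:const} is proved in Section~\ref{s:moats}. The observation
behind it is that the usual analysis of moat growing contracts only one side
of a bipartite graph, so an excluded subdivision suffices.
Section~\ref{s:lower} contains the lower bounds.

\section{Preparing the Instance}\label{s:host}
We guess the largest cost $\Delta$ of a node in an optimum solution and
delete all more expensive nodes. We keep only the component of $r$ in $G$ and
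the elements adjacent to it. If $\Delta=0$, this component is optimal.
Otherwise we replace $c(v)$ by $1+\lfloor nc(v)/(\eps\Delta)\rfloor$, which
loses a factor of at most $1+\eps$. From now until the end of
Section~\ref{s:split}, node costs are positive integers of size $O(n/\eps)$,
and $\opt$ refers to these costs.

For vertices $u,v$ of $G^+$, let $\delta(u,v)$ be the least total cost of the
inner vertices of a $u$--$v$ path whose inner vertices are all nodes. For
every node $x$,
\begin{equation}\label{e:triangle}
\delta(u,v)\le\delta(u,x)+c(x)+\delta(x,v).
\end{equation}

\begin{definition}
A \emph{host} is a graph whose vertices are copies of vertices of $G^+$. The
root and every element have exactly one copy, and no two elements are
adjacent. A node inherits the cost of its original. An edge costs $\delta$ of
the originals of its ends.

A \emph{solution} in a host is a subgraph whose nodes induce a connected
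subgraph containing $r$, and in which every element has exactly one edge. It
pays for its nodes and edges and collects the profit of its elements.
\end{definition}
The graph $G^+$ is a host in which all edges are free. Conversely, take a
solution in any host, replace copies by originals, and replace each edge by a
path attaining $\delta$. This gives a CPC solution with no larger cost and no
smaller profit. Hence the optimum of every host is at least $\opt$.

\section{The $(1+\eps)$-Approximation Algorithm}\label{s:alg}
A \emph{piece} of a host $H$ is a triple $(U,P,A)$ of vertex sets with
$P\subseteq U$, $A\cap U=\emptyset$ and $r\in A$. The vertices of $P$ are
\emph{portals}, those of $A$ are \emph{apices}, and those of $U\setminus P$
are \emph{private}. We require two properties:
\begin{itemize}
\item $H[U]$ is $K_h$-minor-free and all its edges have cost zero;
\item all neighbours of private vertices lie in $U\cup A$.
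\end{itemize}
The \emph{private cost} of a solution is the cost of its private nodes and of
its edges incident to them.

The following lemma is the core of the algorithm and is proved in
Section~\ref{s:split}. The constant $a\ge1$ depends only on $h$, and $\kappa$
is a positive integer.

\begin{lemma}\label{l:split}
Let $(U,P,A)$ be a piece with $|P|\le\kappa^2$. In time polynomial in $|H|$
and $\kappa$, we can randomly modify its private vertices and their edges,
and replace it by two pieces $(U_1,P_1,A')$ and $(U_2,P_2,A')$ of the new
host. Together they contain exactly the vertices of $U\cup A$ and their new
copies, and the following hold.
\begin{enumerate}
\item[(a)] $A\subseteq A'$, $|A'|\le|A|+a$, $|U_i|\le|U|$ and
$U_1\cap U_2\subseteq P_1\cap P_2$. Moreover
$P\setminus A'\subseteq P_1\cup P_2$ and $|P_1\cup P_2|\le|P|+10a\kappa$.
\item[(b)] One of the following, chosen by us in advance, holds for $i=1,2$:
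\[
|U_i|\le\Big(\frac23+\frac{8a}{\kappa}\Big)|U|+6a\kappa
\qquad\text{or}\qquad
|P_i|\le\frac23|P|+10a\kappa .
\]
\item[(c)] Every fixed solution $T$ of the old host can be changed inside the
piece into a solution of the new host with the same elements. The expected
increase in cost is at most $72a/\kappa$ times the private cost of $T$.
\end{enumerate}
\end{lemma}

Set $D=2\lceil\log_{4/3}n\rceil$ and $\kappa=\lceil200aD/\eps\rceil$. We
start with the host $G^+$ and the piece
$(V(G^+)\setminus\{r\},\emptyset,\{r\})$, and we split every piece with
$|U|>150a\kappa$. At even depths we choose the first bound in (b), and at odd
depths the second. By (a), a private vertex of a current piece belongs to no
other current piece, so different splits do not interfere.

\begin{lemma}\label{l:host}
The final host has polynomial size and treewidth $O_h(\log n/\eps)$. The
expected value of its optimum is at most $(1+\eps)\opt$.
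\end{lemma}
\begin{proof}
By induction, $|P|\le50a\kappa$ at even depths and $|P|\le60a\kappa$ at odd
depths. Since $\kappa\ge200a$, Lemma~\ref{l:split} always applies. A split at
even depth gives $|U_i|\le(\frac23+\frac1{25}+\frac1{25})|U|\le\frac34|U|$.
Thus the depth is at most $D$, there are polynomially many pieces, and always
$|A|\le1+aD$.

Give each final piece the bag $U\cup A$, and each split piece the bag
$A'\cup P_1\cup P_2$. The bag of a piece contains its own portals and apices.
All other vertices arising from the piece, and all their edges, occur only
within its subtree of the recursion. Hence these bags form a tree
decomposition, and its width is $O(a\kappa)$.

Finally, follow an optimum solution through the recursion using (c). The
private costs in the pieces of one depth sum to at most the cost of the
current solution. The expected final cost is therefore at most
$(1+72a/\kappa)^D\opt\le(1+\eps)\opt$.\qed
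\end{proof}

\begin{proof}[of Theorem~\ref{t:ptas}]
We solve the final host with the Steiner tree dynamic program of Bodlaender
et al.~\cite{BCKN}. Its table entries are families of weighted partitions of
the chosen nodes of a bag. Their reduction theorem takes such a family
$\mathcal F$ on $w$ points and computes, in time $|\mathcal F|2^{O(w)}$, a
subfamily of size at most $2^w$. For every partition $\sigma$, the subfamily
retains a minimum-weight member among those whose join with $\sigma$ has a
single block.

We add $r$ to all bags. An entry is indexed by the chosen nodes of the bag,
the elements of the bag that are already covered, and the cost spent so far.
The cost takes polynomially many values. The weight of a partition is the
total profit of the forgotten elements that were left uncovered. Buying an
edge from a chosen node to an element marks the element as covered and does
not change the partition. At a join, an element is covered if it is covered
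on either side. All other transitions are those for Steiner tree.

On treewidth $w$ this finds a cheapest solution of profit at least $Q$ in
time $2^{O(w)}(n/\eps)^{O(1)}$. By Lemma~\ref{l:host}, this is
$n^{O_h(1/\eps)}$. The cost found is at least $\opt$ and has expectation at
most $(1+\eps)\opt$. By Markov's inequality it is at most $(1+2\eps)\opt$
with probability at least $1/2$. Rescaling $\eps$ completes the proof.\qed
\end{proof}

\section{Walls and Splitting on Minor-Free Graphs}\label{s:split}
We now prove Lemma~\ref{l:split}. In a rooted forest, a \emph{root path}
joins a vertex to the root of its tree. We use the following separator lemma.
Its planar case is stated in~\cite{Le}, and we give a full proof in
Appendix~\ref{a:sep}.

\begin{lemma}\label{l:sep}
For every $h$ there is a constant $a$ with the following property. Let $J$ be
a $K_h$-minor-free graph with non-negative vertex weights of total at most
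$1$. In polynomial time we can find a set $A_0$ of at most $a$ vertices such
that the following holds. Given a component $C$ of $J-A_0$ and a rooted
spanning forest of $C$ with $s$ trees, we can find in polynomial time at most
$a\sqrt s$ root paths whose removal from $C$ leaves components of weight at
most $1/2$.
\end{lemma}

Let $Y=U$ or $Y=P$, according to the choice in (b). Apply Lemma~\ref{l:sep}
to $H[U]$, with weight $1/|Y|$ on each vertex of $Y$ and zero elsewhere. Put
$A'=A\cup A_0$ and $U'=U\setminus A_0$. In the rest of this section, portals
and private vertices are those lying in $U'$. Join every private vertex to
every node of $A'$. We call the edges between $U'$ and $A'$ \emph{links}.

\subsection{Walls and their loads}
Let $M$ exceed the total cost of all nodes and edges of the host. The
\emph{length} of a node is its cost, and the length of an element is $M$. For
$v,u\in U'$, let $d_v(u)$ be the least length of a $v$--$u$ path in $H[U']$,
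counting all its vertices except $u$.

Seen from $v$, a node $u$ occupies the interval $[d_v(u),d_v(u)+c(u)]$. A
link $e$ at the node $u$ occupies the interval of length $c(e)$ that starts
at $d_v(u)+c(u)$. The \emph{load at radius $\rho$} of such a node or link is
the length of the part of its interval below $\rho$. It is zero if
$d_v(u)=\infty$.

\begin{definition}
A \emph{wall} is a shortest path $W$ in $H[U']$, with first vertex $v$ and
total length $\rho$, such that $d_v(b)\ge\rho$ for every portal $b$. We write
$\load_W$ for the load at radius $\rho$ seen from $v$.
\end{definition}
A wall contains no portal, and its own nodes are fully loaded. The only
objects that can carry load are private nodes and their links of positive
cost. We call these \emph{items}.

A \emph{separator} consists of at most $4a\kappa$ walls, each with at most
$|U|/\kappa^2$ nodes, and at most $2a\kappa$ \emph{single vertices}. Writing
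$\Sigma$ for their union, we require that every component of $H[U']-\Sigma$
contains at most half of $Y$. Walls may overlap. The \emph{relative load} of
an item $i$ is
\[
\lambda(i)=\frac{1}{c(i)}\sum_W\load_W(i)\ \le\ 4a\kappa .
\]

\subsection{Sampling a separator}
\begin{lemma}\label{l:oracle}
Given weights $q_i\ge0$ on the items with $\sum_iq_i\le1$, we can find a
separator with $\sum_iq_i\lambda(i)\le4a/\kappa$.
\end{lemma}
\begin{proof}
If no component of $H[U']$ contains more than half of $Y$, the empty
separator works. Otherwise let $C$ be the unique such component.

Add $1/|U|$ to the weight of every private node, so that the total weight is
at most $2$. For $v\in C$, let $f_v(\rho)$ be the sum over all items $i$ of
$q_i/c(i)$ times the load of $i$ at radius $\rho$ seen from $v$. This
function is continuous and non-decreasing, and $f_v(0)=0$. Define
\[
\rho_v=\sup\{\rho:f_v(\rho)\le\kappa^{-2}\},\qquad
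B_v=\{u\in C:d_v(u)\le\rho_v\}.
\]
If $\rho_v=\infty$, then $B_v=C$. Otherwise the nodes of $B_v$ and their
links have total weight at least $\kappa^{-2}$. So at most $2\kappa^2$ of
these balls can be pairwise disjoint.

Start with the singletons of the portals in $C$. Add balls $B_v$ one at a
time, keeping the family pairwise disjoint, until no more can be added. The
family has at most $3\kappa^2$ members, and its union $X$ meets every ball.
We build a spanning forest of $C$ with one tree per member. Inside a chosen
ball $B_w$ we take a shortest-path tree rooted at $w$. Every vertex outside
$X$ points to the next vertex of a shortest path to $X$, where the last
vertex is again not counted.

Consider the root path of a vertex $v$, and let $x$ be its first vertex in
$X$. The part before $x$ has length $d_v(x)=\min_{u\in X}d_v(u)\le\rho_v$. As
$X$ contains all portals of $C$, this part is a wall. If $x$ lies in a chosen
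ball $B_w$, then the part after $x$, read from $w$, has length
$d_w(x)\le\rho_w$. It is a wall too, because $B_w$ contains no portal. Thus a
root path consists of a single vertex and at most two walls. Each of these
walls $W$ satisfies
\[
\sum_i\frac{q_i}{c(i)}\load_W(i)\le\kappa^{-2}.
\]
Every node of $W$ contributes at least $1/|U|$ to this sum, so $W$ has at
most $|U|/\kappa^2$ nodes.

Lemma~\ref{l:sep} now gives at most $2a\kappa$ root paths. They form a
separator, and summing over its walls gives the claimed bound.\qed
\end{proof}

\begin{lemma}\label{l:mwu}
In polynomial time we can sample a separator such that
$\mathbb E[\lambda(i)]\le12a/\kappa$ for every item $i$.
\end{lemma}
\begin{proof}
We use multiplicative weights. Let $m$ be the number of items. If $m=0$, one
call to Lemma~\ref{l:oracle} suffices. Otherwise give every item weight $1$
and run $R=\lceil\kappa^2\ln(m+1)\rceil$ rounds. In round $t$, apply
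Lemma~\ref{l:oracle} to the normalized weights, obtaining relative loads
$\lambda_t$. Then multiply the weight of each item $i$ by
$1+\lambda_t(i)/(4a\kappa)$.

The total weight grows by a factor of at most $1+\kappa^{-2}$ per round.
Since $1+x\ge2^x$ on $[0,1]$, every item $i$ satisfies
\[
\frac{\ln2}{4a\kappa}\sum_{t=1}^R\lambda_t(i)
\le\ln m+\frac R{\kappa^2}\le\frac{2R}{\kappa^2}.
\]
Return the separator of a uniformly random round.\qed
\end{proof}

\subsection{Duplicating the walls}
Sample a separator by Lemma~\ref{l:mwu}. Group the components of
$H[U']-\Sigma$ into two sides $L_1$ and $L_2$, each containing at most two
thirds of $Y$. Let $N$ consist of the single vertices, the last vertex of
each wall, and the last element of each wall that has one. Then
$|N|\le10a\kappa$, and all vertices of $\Sigma\setminus N$ are private.

Replace every node $u\in\Sigma\setminus N$ by two copies $u^1$ and $u^2$. Let
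$U_i$ consist of $L_i$, $N$ and the copies $u^i$. The elements of
$\Sigma\setminus N$ are not duplicated and are put into $U_1$. Inside each
$U_i$ we keep the old adjacencies, and every copy keeps all its links. The
vertices arising from $\Sigma\setminus N$ have no other edges. Finally, let
$P_i=(P\cap L_i)\cup N$.

The new graph on $U_i$ is isomorphic to a subgraph of $H[U]$. So both triples
$(U_i,P_i,A')$ are pieces, and (a) holds. No two elements are adjacent, so a
wall has at most $2|U|/\kappa^2+1$ vertices. Hence
$|\Sigma|\le8a|U|/\kappa+6a\kappa$, which gives (b).

\subsection{Repairing a solution}
Let $\load_W(T)$ be the total load of the nodes and links of $T$. Property
(c) follows from Lemma~\ref{l:mwu} and the next lemma, and this completes the
proof of Lemma~\ref{l:split}.

\begin{lemma}\label{l:repair}
For every solution $T$ of the old host, the new host has a solution with the
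same elements and cost at most $c(T)+6\sum_W\load_W(T)$.
\end{lemma}
\begin{proof}
A \emph{fragment} is a component of the subgraph of $T$ induced by its nodes
in $U'$, together with the links of $T$ at these nodes. We first take all
copies of the vertices of $T$ and one surviving copy of each edge of $T$.
Only edges at elements of $\Sigma\setminus N$ can fail to survive. It remains
to connect the two copies of every duplicated node of $T$ to each other, and
to reattach those elements. We do this for each wall separately.

Fix a wall $W$ with first vertex $v$ and length $\rho$, and write $d=d_v$.
Call a fragment $K$ \emph{shallow} if the intervals of all its nodes and
links end at or before $\rho$, and \emph{deep} otherwise. A shallow fragment
has $\load_W(K)=c(K)$ and contains no portal. Since it is connected to $r$
through nodes of $T$, it has a link to some node $t_K\in A'$ of $T$.

\emph{Deep fragments.} Suppose that some deep fragment meets $W$. Let $u$ be
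the first vertex of $W$ that lies in a deep fragment, say $K$. Follow a path
in $K$ from $u$ to a node or link whose interval ends after $\rho$. Each
interval on this path starts no later than the previous one ends. So these
intervals cover $[d(u),\rho]$, and
\[
\rho-d(u)\le\load_W(K)<M .
\]
The left-hand side is the length of the suffix of $W$ starting at $u$. Hence
this suffix contains no element. We buy it in both $U_1$ and $U_2$, at cost
at most $2\load_W(K)$. The two copies meet at the last vertex of $W$, which
is in $N$. This one purchase serves all deep fragments that meet $W$.

\emph{Shallow fragments.} Let $K$ be a shallow fragment that meets $W$, first
at $u$ and last at $u'$. As $W$ is a shortest path, its subpath from $u$ to
$u'$ has length at most $c(K)<M$, and so contains no element. We buy this
subpath in both $U_1$ and $U_2$. If $u\in N$, the two copies already meet.
Otherwise we also buy the links $u^1t_K$ and $u^2t_K$. By~\eqref{e:triangle},
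each of them costs at most $c(K)$. In total we pay at most $4\load_W(K)$.

\emph{Elements.} Let $g\notin N$ be an element of $T$ on $W$. If its edge in
$T$ is a link, that edge survives. Otherwise $g$ is attached to a node $u$ of
some fragment $K$. Since $g$ is not the last element of $W$, we have
$d(g)+2M\le\rho$. Therefore $d(u)\le\rho-M$, and $K$ is shallow. We attach
$g$ by the link $gt_K$ instead, which costs at most $c(K)$
by~\eqref{e:triangle}.

Suppose that two elements $g,g'$ of $W$, in this order, are adjacent to $K$.
Then $d(g')\le d(g)+M+c(K)<d(g)+2M$, so no element lies between them on $W$.
Thus $K$ is adjacent to at most two elements of $W$, and it is charged at
most $2\load_W(K)$ for them.

Both copies of every duplicated node of $T$ lie on the purchased paths, so
they have been paid for and are connected to each other. The nodes of the
resulting subgraph are therefore connected. Each fragment $K$ is charged at
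most $6\load_W(K)$ for each wall $W$.\qed
\end{proof}

\section{Lagrangian Relaxation and Moat Growing without Clique
Subdivisions}\label{s:moats}
In this section we prove Theorem~\ref{t:const}. Let $G$ contain no
subdivision of $K_h$, where $h\ge3$. We may assume that $c(r)=0$ and that the
node profits $p$ and the quota $Q$ are integers. Put $\gamma=72h^2$. The
following LMP guarantee is proved in Section~\ref{s:grow}.

\begin{lemma}\label{l:lmp}
Given penalties $\pi\colon V\to\mathbb Q_{\ge0}$, we can find in polynomial
time a connected set $T\ni r$ such that, for every connected set $O\ni r$,
\[
c(T)+\gamma\,\pi(V\setminus T)\le\gamma\big(c(O)+\pi(V\setminus O)\big).
\]
\end{lemma}

We use it as in~\cite{CRW,BLS}, without optimizing the constant. The cases
$\opt=0$ and $p(r)\ge Q$ are trivial. Guess $\Delta\in[\opt,2\opt]$ and
delete every node that cannot be reached from $r$ by a path of cost at most
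$\Delta$. With penalties $\mu p$, Lemma~\ref{l:lmp} gives a set $T$ with
\begin{equation}\label{e:lagr}
c(T)\le\gamma\Delta+\gamma\mu\,(p(T)-Q).
\end{equation}
For $\mu=0$ we take $T=\{r\}$. For $\mu=2\Delta$, inequality~\eqref{e:lagr}
forces $p(T)\ge Q$. Binary search therefore gives multipliers
$\mu_1<\mu_2\le\mu_1+\Delta/Q$ and sets $T_1,T_2$ with $p(T_1)<Q\le p(T_2)$.

By~\eqref{e:lagr} we have $c(T_1)\le\gamma\Delta$ and
$\mu_1(Q-p(T_1))\le\Delta$. For $\alpha=\frac{Q-p(T_1)}{p(T_2)-p(T_1)}$ it
follows that
\[
\alpha\,c(T_2)\le\gamma\Delta+\gamma\mu_2(Q-p(T_1))\le3\gamma\Delta .
\]

Take a spanning tree of $T_2$ rooted at $r$. While it costs more than
$\Delta$, choose a lowest node $v$ whose subtree costs more than $\Delta$.
Remove a part of cost in $(\Delta,2\Delta]$, consisting either of some child
subtrees of $v$ or of the whole subtree of $v$. Counting what remains at the
end, this partitions $T_2$ into $m\le c(T_2)/\Delta+1$ parts. Each part can
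be bought and connected to $r$ at total cost at most $3\Delta$.

Add to $T_1$ the $\lceil\alpha m\rceil\le3\gamma+2$ parts with the most
profit outside $T_1$. They contribute at least
$\alpha(p(T_2)-p(T_1))=Q-p(T_1)$. The result is feasible and costs at most
$(10\gamma+6)\Delta=O(h^2)\,\opt$. This proves Theorem~\ref{t:const}.

\subsection{Moat Growing}\label{s:grow}
The algorithm is the node-weighted version~\cite{DHK,BLM} of the
Goemans--Williamson algorithm~\cite{GW}. Earlier analyses bound the density
of a minor of $G$. We replace that step by the following lemma.

\begin{lemma}\label{l:sparse}
Let $S_1,\dots,S_m$ be disjoint connected sets in a graph with no subdivision
of $K_h$, and let $Z$ be a set of further nodes. Then there are at most
$12h^2(m+|Z|)$ pairs $(v,S_j)$ with $v\in Z$ adjacent to $S_j$.
\end{lemma}
\begin{proof}
Otherwise the bipartite graph of these pairs has average degree at least
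$24h^2$. By Mader's theorem, average degree $4\ell$ forces an
$\ell$-connected subgraph (see~\cite{Diestel}). So there is a
$6h^2$-connected subgraph. In it, choose $h$ vertices of $Z$ and $h-1$
neighbours of each, all distinct.

After the $h$ chosen vertices are deleted, the subgraph is still
$10\binom h2$-connected. Every $10\ell$-connected graph is
$\ell$-linked~\cite{TW}. We can therefore pair up the chosen neighbours by
disjoint paths and obtain a subdivision of $K_h$ with all branch vertices in
$Z$. Each $S_j$ has degree at most two in this subdivision, so it can be
replaced by a path inside $S_j$. This is a contradiction.\qed
\end{proof}

To every node of positive penalty attach a pendant \emph{terminal} of cost
zero, and move the penalty to it. This creates no subdivision of $K_h$.
Initially $r$ and the terminals are bought. The \emph{moats} are the
components of the bought set. Each moat $S$ has a variable $y_S$, initially
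zero, and we write $\Gamma(S)$ for its set of outside neighbours. A moat is
\emph{active} if $r\notin S$ and $\sum_{S'\subseteq S}y_{S'}<\pi(S)$.

We raise the variables of all active moats at unit rate. We buy a node $v$ as
soon as $\sum_{S:v\in\Gamma(S)}y_S=c(v)$, one node at a time, and stop when
no moat is active. Let $v_1,\dots,v_\ell$ be the nodes bought, in order.
\emph{Phase $i$} is the period after exactly $i$ purchases. A terminal is
\emph{$i$-alive} if its moat was active at all times before $v_i$ was bought.
Every terminal is $0$-alive. A merged moat can be active only if one of its
constituents was. Hence a moat that is active in phase $i$ contains an
$i$-alive terminal.

We then prune. Let $R_\ell$ be the final moat of $r$. For $i=\ell,\dots,1$,
check whether $v_i$ separates some $i$-alive terminal of $R_i$ from $r$
within $R_i$. If so, let $R_{i-1}=R_i$. Otherwise let $R_{i-1}$ be the
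component of $r$ in $R_i\setminus\{v_i\}$. The output is $T=R_0$. Two
properties follow directly.
\begin{enumerate}
\item[(i)] A moat of phase $i$ that meets or is adjacent to $R_i$ is
contained in $R_i$. Indeed, $R_i$ is a component of the bought set after
deleting some nodes $v_j$ with $j>i$.
\item[(ii)] Every $i$-alive terminal of $R_i$ belongs to $T$.
\end{enumerate}

\begin{proof}[of Lemma~\ref{l:lmp}]
We prove three inequalities, which together give the lemma:
\begin{align}
\sum_Sy_S&\le c(O)+\pi(V\setminus O),\label{e:dual}\\
\pi(V\setminus T)&\le\sum_{S\cap T=\emptyset}y_S,\label{e:pen}\\
c(T)&\le\gamma\sum_{S\cap T\ne\emptyset}y_S.\label{e:cost}
\end{align}

For~\eqref{e:dual}, add to $O$ the terminals of its nodes. A moat with
$y_S>0$ that meets $O$ has a neighbour in $O$, because it does not contain
$r$. So these moats contribute at most $c(O)$. The moats disjoint from $O$
form a laminar family. Summing over its maximal members shows that they
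contribute at most $\pi(V\setminus O)$.

For~\eqref{e:pen}, take a terminal $t\notin T$. Consider the first time, say
in phase $i$, at which its moat $S$ is inactive. Then $t$ is $i$-alive, so
(i) and (ii) show that $S\cap T=\emptyset$. In particular $r\notin S$, and
hence $\pi(S)=\sum_{S'\subseteq S}y_{S'}$. Now sum over the maximal moats
obtained in this way.

For~\eqref{e:cost}, note that $c(T)=\sum_Sy_S|\Gamma(S)\cap T|$. Fix a time
in phase $i$, and let $S_1,\dots,S_m$ be the active moats that meet $T$. By
(i) and (ii), no other active moat has a neighbour in $T$. It is therefore
enough to show that $\sum_j|\Gamma(S_j)\cap T|\le\gamma m$. We may assume
$m\ge1$. Let $Z=T\cap\bigcup_j\Gamma(S_j)$.

Every $v\in Z$ is bought later and survives pruning. So it separates from $r$
a terminal that is alive when $v$ is bought. This terminal is in $T$ by (ii),
and its current moat is active. Thus $v$ separates some $S_j$ from $r$ within
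$R_i$.

Contract each $S_j$ in $R_i$, and take a minimal tree containing $r$ and the
$m$ contracted vertices. This tree contains $Z$ and has at most $m-1$
branching vertices. Cutting it at $r$, at the contracted vertices and at the
branching vertices gives fewer than $2m$ paths.

Suppose that one of these paths has three inner vertices $v',v,v''\in Z$, in
order of increasing distance from $r$. The node $v$ is adjacent to some
$S_j$. If $S_j$ lies below the path, this edge bypasses $v''$. Otherwise it
bypasses $v'$. In either case a node of $Z$ separates no contracted vertex
from $r$, a contradiction. Hence $|Z|\le5m$, and Lemma~\ref{l:sparse} gives
$\sum_j|\Gamma(S_j)\cap T|\le72h^2m$.\qed
\end{proof}

\section{Trying to go further: matching lower bounds}\label{s:lower}
We now prove Theorem~\ref{t:class}. The algorithm in the first case is the
usual dynamic program over a tree decomposition, with a counter for the
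number of chosen nodes. The second case is covered by Theorem~\ref{t:ptas}.
In the third case $\mathcal C$ misses a graph on some number $h$ of vertices.
Then no member contains a subdivision of $K_h$, and Theorem~\ref{t:const}
applies. The algorithm in the fourth case is that of~\cite{KSS}.

For the lower bounds, take a node-weighted Steiner tree instance with $n$
nodes and $t$ terminals. Append to each terminal a path of $n$ nodes of cost
zero, let the root be a terminal, and set $k=tn$. A connected set that
contains the root but misses a terminal has at most $(n-1)+(t-1)n<k$ nodes.
So the reduction preserves the costs of solutions.

An edge-weighted Steiner tree instance can first be made node-weighted by
subdividing its edges. It can then be made subcubic, with its terminals as
leaves, by expanding vertices into trees of cost zero. Both steps can be done
so as to preserve planarity. Hence NW-$k$-MST is NP-hard on planar subcubic
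graphs~\cite{GJ} and APX-hard on subcubic graphs~\cite{CC}.

A subcubic minor of a graph is also a topological minor of it~\cite{Diestel}.
If $\mathcal C$ has unbounded treewidth, the grid theorem therefore shows
that it contains all planar subcubic graphs. If it excludes no minor, it
contains all subcubic graphs. Finally, node-weighted Steiner tree on general
graphs contains set cover, which gives the bound
$\Omega(\log n)$~\cite{DS}.

\section{Conclusions and comments}
Among classes closed under topological minors, and assuming
$\mathrm{NP}\not\subseteq\mathrm{BPP}$, NW-$k$-MST has a randomized
approximation scheme exactly on those that exclude a minor. It has a
constant-factor approximation exactly on the proper ones. The scheme uses no
Lagrangian relaxation, so the $4/3$ barriers of~\cite{Mestre,BLS} do not
apply to it.

Several questions are not settled here. The scheme is randomized, and its
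exponent depends on $\eps$. We do not know the best dependence on $h$ in
Theorem~\ref{t:const}. Our repair argument also does not cover directed
graphs, or groups that are arbitrary disjoint connected subgraphs of a planar
graph. In the latter case the incidence graph need not exclude any minor.

\appendix
\section{Proof of Lemma~\ref{l:sep}}\label{a:sep}
As in~\cite{AG,Le}, we apply the graph minor structure theorem at a central
bag. The \emph{torso} of a bag is the subgraph it induces, with each
intersection with a neighbouring bag made into a clique. We use two known
results.

\begin{lemma}[\cite{RS,DHKa}]\label{l:rs}
For every $h$ there is a constant $b$ such that every $K_h$-minor-free graph
has a tree decomposition of the following kind, computable in polynomial
time. After deleting at most $b$ vertices, each torso is a union
$J_0\cup J_1\cup\dots\cup J_b$. The graph $J_0$ is embedded in a surface of
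Euler genus at most $b$. The graphs $J_1,\dots,J_b$, called \emph{vortices},
are pairwise disjoint and possibly empty.

Each vortex meets $J_0$ in vertices $u_1,\dots,u_m$ that lie in this order on
the boundary of a disc. The discs are disjoint, and their interiors avoid
$J_0$. The vortex has a path decomposition $X_1,\dots,X_m$ with $u_j\in X_j$
and $|X_j|\le b$.
\end{lemma}

\begin{lemma}[\cite{DFHT,FHL}]\label{l:dom}
A graph of Euler genus at most $b$ with a dominating set of size $s$ has a
tree decomposition of width $O_b(\sqrt s)$, computable in polynomial time.
\end{lemma}

\begin{proof}[of Lemma~\ref{l:sep}]
In the decomposition of Lemma~\ref{l:rs}, choose a bag $X$ such that every
component of $J-X$ has weight at most $1/2$. Let $A_0$ be the set of vertices
deleted from its torso. The neighbours of any component of $J-X$ form a
clique of the torso, and such cliques have size $O_b(1)$.

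Let $C$ be a component of $J-A_0$, and let $F$ be a rooted spanning forest of
$C$ with $s$ trees. We may assume that $C$ meets $X$, since otherwise its
weight is at most $1/2$. We will construct a tree decomposition of the torso
restricted to $C\cap X$, in which every bag is covered by $O_b(\sqrt s)$ root
paths of $F$.

\emph{A forest on the surface.} Call the vertices $u_j$ of the vortices
\emph{boundary vertices}. Restrict $J_0$ to the vertices of $C$ and the
boundary vertices. In the disc of each vortex add a new root, and make it the
parent of the boundary vertices of that disc. For every other vertex $u$, let
its parent be the next vertex of $X$ on its root path in $F$, if there is
one. This parent is adjacent to $u$ in the torso. The edge belongs to $J_0$,
because $u$ lies in no vortex.

We obtain an embedded spanning forest $F_0$. Each of its roots is one of the
new roots, or a root of $F$, or a neighbour of a component of $J-X$ that
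contains a root of $F$. So $F_0$ has $O_b(s)$ trees.

\emph{An auxiliary graph.} Attach a short dangling edge to every vertex of
$F_0$ other than the new roots. Draw a circle closely around each tree of
$F_0$. It crosses each dangling edge of the tree once, and each non-forest
edge once for every end in the tree. Call the crossings \emph{points}. Each
point belongs to the vertex at that end of the crossed edge.

Let $I$ be the graph on the points whose edges are the arcs of the circles
and the middle segments of the non-forest edges. Replace each tree by one
vertex adjacent to all points of its circle. This gives a supergraph of $I$
on the same surface, with a dominating set of size $O_b(s)$. By
Lemma~\ref{l:dom}, $I$ has a tree decomposition of width $O_b(\sqrt s)$.

\emph{Replacing points by paths.} Let $x$ be a point belonging to $u$. Take
the root path of $u$ in $F_0$, and add $X_j$ if this path contains a boundary
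vertex $u_j$. Let $\beta(x)$ be the set of these vertices that lie in $C$. It
is covered by at most $b+1$ root paths of $F$.

For each $w\in C\cap X$, the points $x$ with $w\in\beta(x)$ form a non-empty
arc of one circle. If $w$ lies in no vortex, they are the points of its
subtree in $F_0$. If $w$ lies in a vortex, they are the points of the
subtrees of those $u_j$ with $w\in X_j$, and these indices $j$ are
consecutive. In both cases the points form a connected set in $I$.

Now consider a torso edge within $C\cap X$. If it belongs to $F_0$ or to a
vortex, both its ends lie in one set $\beta(x)$. Otherwise they lie in
$\beta(x)\cup\beta(x')$ for an edge $xx'$ of $I$. Hence replacing each point
$x$ by $\beta(x)$ in the bags gives the required tree decomposition.

\emph{Choosing a bag.} Suppose that, for every bag $B$, some component $C_B$
of $C-B$ has weight greater than $1/2$. By the choice of $X$, the set
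$C_B\cap X$ is non-empty. It is connected in the torso and avoids $B$, so it
occurs in only one branch of the decomposition at $B$. Let $B$ point towards
that branch.

Some two adjacent bags $B$ and $B'$ point towards each other. Then
$C_B\cap X$ and $C_{B'}\cap X$ are disjoint and non-adjacent in the torso. In
particular, no component of $J-X$ is adjacent to both. So $C_B$ and $C_{B'}$
are disjoint, which is impossible because both have weight greater than
$1/2$.

Thus removing some bag leaves only components of weight at most $1/2$. We
return the $O_b(\sqrt s)$ root paths that cover this bag.\qed
\end{proof}

\end{document}
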